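\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\Sc}{\mathcal S}
\newcommand{\Tc}{\mathcal T}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Bc}{\mathcal B}
\newcommand{\Pc}{\mathcal P}
\newcommand{\m}{\mathfrak m}
\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\leg}[2]{\bigl(\tfrac{#1}{#2}\bigr)}

\begin{document}

\title[Half-integral weight forms modulo powers of $2$]{Serre's divisibility theorem in half-integral weight modulo powers of $2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Serre's divisibility theorem, with its saving of a power of $\log X$, to holomorphic modular forms of half-integral weight modulo any power of $2$, and we determine the exact exponent of $\log X$. When this exponent is $1$, as it is whenever the level is a power of $2$, we prove an asymptotic formula. For instance, for each $k\ge 4$ there are $c>0$ and $h\ge1$ such that the number of $n\le X$ for which $2^k$ does not divide the overpartition number $\overline p(n)$ is asymptotic to $cX(\log\log X)^{h-1}/\log X$.
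\end{abstract}

\maketitle

\section{Introduction}

\noindent Fix an integer $\kappa\ge 0$, a positive multiple $N$ of $4$, and an even Dirichlet character $\chi$ modulo $N$. We write $M(N,\chi)$ for the space of holomorphic modular forms of weight $\kappa+\frac12$ on $\Gamma_0(N)$ with character $\chi$. Let $K\subset\C$ be a number field containing the values of $\chi$, let $\lambda$ be a prime of $K$ above $2$, and let $A$ be the ring of $\lambda$-integral elements of $K$.

For $n\ge1$, let $\omega_N(n)$ be the number of primes $p\nmid N$ that divide $n$ to an odd power. We call a set of positive integers \emph{thin} if $\omega_N$ vanishes on it. A thin set lies in finitely many square classes, so it has $O(\sqrt X)$ elements up to $X$.

\begin{theorem}\label{main}
Let $f=\sum_{n\ge0}a(n)q^n\in M(N,\chi)$ have coefficients in $A$, and let $k\ge1$. Suppose that
$$\Sc=\{n\ge1:\ a(n)\not\equiv0\pmod{\lambda^k}\}$$
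is not thin, and put $\Sc(X)=\#(\Sc\cap[1,X])$. Then there are a rational number $\alpha\in(0,1]$ and an integer $B\ge0$ such that
\begin{equation}\label{twosided}
\frac{X}{(\log X)^{\alpha}}\ll \Sc(X)\ll\frac{X(\log\log X)^B}{(\log X)^{\alpha}}.
\end{equation}
If $N$ is a power of $2$, then $\alpha=1$. Whenever $\alpha=1$, the function $\omega_N$ has a finite maximum $h\ge1$ on $\Sc$, and there is a constant $c>0$ such that
\begin{equation}\label{asymp}
\Sc(X)\sim c\,\frac{X(\log\log X)^{h-1}}{\log X}.
\end{equation}
\end{theorem}

All constants may depend on $f$, $\lambda$ and $k$. The following examples compare the theorem with earlier work.

\begin{example}
Suppose that the $a(n)$ are rational integers. Whether or not $\Sc$ is thin, we obtain some $\delta>0$ with
\begin{equation}\label{serre}
\#\{n\le X:\ 2^k\nmid a(n)\}\ll X/(\log X)^{\delta}.
\end{equation}
In integral weight this estimate is due to Serre \cite[Th\'eor\`eme 4.7]{Se}, for every modulus. In half-integral weight, Serre \cite[(4.13)]{Se} noted that such a result holds modulo $2$, and also in weight $\frac12$, but his argument stops at the modulus $4$. Kim \cite{Kim} recently proved that the left side of \eqref{serre} is $o(X)$ for every $k$, and pointed out that his method saves no power of $\log X$. Asymptotic formulas in integral weight were found by Bella\"iche and Nicolas \cite{BN} for level one forms modulo $2$, and by Bella\"iche and Soundararajan \cite{BS} modulo odd primes.
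\end{example}

\begin{example}
Let $\theta=\sum_{n\in\mathbb Z}q^{n^2}$, and let $d\ge3$ be odd. The form $\theta^d$ has level $4$, and its $n$th coefficient $r_d(n)$ counts the representations of $n$ as a sum of $d$ squares. As soon as $2^k$ does not divide $r_d(3)=8\binom d3$, the number of $n\le X$ with $2^k\nmid r_d(n)$ satisfies \eqref{asymp}. For $d=3$ this is a statement about genus theory and $4$-ranks of class groups, of the kind studied by Gerth \cite{Ge}.

The overpartition function satisfies
$$\sum_{n\ge0}(-1)^n\overline p(n)q^n=\theta^{-1}\equiv\theta^{2^{k-1}-1}\pmod{2^k},$$
and $\overline p(3)=8$. So for each $k\ge4$ there are $c_k>0$ and $h_k\ge1$ such that
$$\#\{n\le X:\ 2^k\nmid\overline p(n)\}\sim c_k\,\frac{X(\log\log X)^{h_k-1}}{\log X}.$$
Mahlburg \cite{Ma} conjectured that the left side is $o(X)$ and proved this for $k\le6$. His conjecture was proved in \cite{Kim}.
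\end{example}

\begin{example}
Suppose that $f$ is an eigenform of the Hecke operators $T(p^2)$, $p\nmid N$, with eigenvalues $\beta_p$, and that $\Sc$ is not thin. The proof shows that $\alpha$ is the density of the primes with $\beta_p\equiv0\pmod\lambda$. In particular $\alpha$ does not depend on $k$. If the $\beta_p$ are the Frobenius traces of an elliptic curve $E/\Q$, then $\alpha$ is $\frac23$, $\frac13$ or $1$ according as $\Q(E[2])$ has degree $6$, degree $3$, or degree at most $2$. When $\alpha<1$, lower bounds like the one in \eqref{twosided} go back to Ono's work on quadratic twists \cite{O1}. Theorem \ref{main} shows that no fixed power of $\lambda$ gives a better exponent than $\lambda$ itself, once $f$ is scaled to be non-zero modulo $\lambda$.
\end{example}

Since $\theta\equiv1\pmod 2$, a form of half-integral weight is congruent modulo $\lambda$ to a form of integral weight, to which the theory of Galois representations applies; see \cite{Se,OS,BGS}. This gives access to only the first non-zero $\lambda$-adic digit of the coefficients. Like Kim \cite{Kim}, we reach the next digit by passing to a set of indices on which the earlier digits vanish. The difficulty is that the resulting form has a level which depends on the indices chosen. Our main step is a bound for its index of Hecke nilpotence which involves only the \emph{number} of primes in that level. This leads to a divisibility theorem for individual coefficients.

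We say that $f$ is \emph{primary modulo $\lambda^k$} if there are an integer $e\ge1$ and elements $\beta_p\in A$ such that
\begin{equation}\label{primary}
(T(p^2)-\beta_p)^ef\equiv0\pmod{\lambda^k}\qquad\text{for all primes }p\nmid N.
\end{equation}
For a set $\Tc$ of primes, let $\omega_\Tc(n)$ be the number of $p\in\Tc$ that divide $n$ to an odd power.

\begin{theorem}\label{divis}
Let $f=\sum a(n)q^n\in M(N,\chi)$ have coefficients in $A$. Suppose that $f\not\equiv0\pmod{\lambda^k}$ and that \eqref{primary} holds, and put $\Tc=\{p\nmid N:\ \beta_p\equiv0\pmod\lambda\}$.
\begin{enumerate}
\item[(i)] There is a finite Galois extension $L/\Q$, unramified outside $N$, such that whether a prime $p\nmid N$ lies in $\Tc$ depends only on its Frobenius class in $\Gal(L/\Q)$. The set $\Tc$ has positive density, and it consists of all odd primes if $N$ is a power of $2$.
\item[(ii)] There is an integer $B$ such that $a(n)\equiv0\pmod{\lambda^k}$ for all $n\ge1$ with $\omega_\Tc(n)>B$.
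\end{enumerate}
\end{theorem}

For cusp forms of level one with an eta multiplier, Wang \cite[Proposition 4.4]{Wa} has a sharper statement of this type, with one factor of $2$ for each prime dividing a squarefree index. He also shows that the parity of the quotient depends only on residue symbols. Lemma \ref{pattern} below is an analogue of that fact.

We prove the upper bound in \eqref{twosided} and the formula \eqref{asymp} in section \ref{deduction}, Theorem \ref{divis} in section \ref{proofdivis}, and the lower bound for $\alpha<1$ in section \ref{optimality}. When $\alpha<1$ we do not determine the true power of $\log\log X$, and the value of $B$ given by our proof is very large.

\section{Deduction of Theorem \ref{main} from Theorem \ref{divis}}\label{deduction}

\subsection{Two preliminary lemmas}

Let $\varpi$ generate the maximal ideal of $A$ and let $\F$ be the residue field. A bar denotes reduction modulo $\lambda$, and $\bar g(n)$ is the coefficient of $q^n$ in $\bar g$. For $p\nmid N$ the commuting operators $T(p^2)$ act on $M(N,\chi)$, and the $n$th coefficient of $T(p^2)f$ is
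\begin{equation}\label{hecke}
a(p^2n)+\chi(p)\leg{(-1)^\kappa n}{p}p^{\kappa-1}a(n)+\chi(p)^2p^{2\kappa-1}a(n/p^2);
\end{equation}
see \cite[Theorem 1.7]{Sh}. Coefficients at non-integral indices are zero. A form in a given space is determined by a bounded number of its coefficients, so the forms with coefficients in $A$ make up a finitely generated $A$-module. By \eqref{hecke}, this module is stable under the $T(p^2)$.

Throughout, $S$ is a finite set of primes containing the set $S_0$ of prime divisors of $N$. By an \emph{$S$-form} we mean a form with coefficients in $A$ that lies in $M(N',\chi\psi)$, for some $N'$ whose prime factors are in $S$ and some character $\psi$ with $\psi^2=1$.

\begin{lemma}\label{restrict}
Let $f=\sum a(n)q^n\in M(N,\chi)$ have coefficients in $A$, and let $d\ge1$ have all its prime factors in $S$. Let $\Cc$ be the set of positive integers $m$ prime to $S$ for which the Jacobi symbols $\leg xm$ take prescribed values, where $x$ runs over a (possibly empty) subset of $S\cup\{-1\}$. Then
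$$f_{d,\Cc}=\sum_{m\in\Cc}a(dm)q^m$$
is an $S$-form, and the map $f\mapsto f_{d,\Cc}$ commutes with $T(p^2)$ for $p\notin S$.
\end{lemma}

\begin{proof}
We use standard operations, for which see \cite{Sh} or \cite[Chapter 3]{O2}. The operators $U_d$ and $V_d$ multiply the character by $\leg{4d}{\cdot}$ and the level by a divisor of $4d$. Twisting by a quadratic character preserves the character and introduces into the level only primes dividing the conductor. Now $\prod_{s\in S}(1-V_sU_s)$ removes from $U_df$ the indices that are not prime to $S$. On the remaining indices, the indicator function of $\Cc$ is a linear combination of real characters with conductors supported on $S$. Thus $f_{d,\Cc}$ is an $S$-form with character $\chi\leg{4d}{\cdot}$. The last assertion follows from \eqref{hecke}, because $m\in\Cc$ if and only if $p^2m\in\Cc$.
\end{proof}

For $p\nmid N$, define an operator $T_p$ on $\F[[q]]$ by
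$$T_p\sum b(n)q^n=\sum\bigl(b(pn)+\bar\chi(p)b(n/p)\bigr)q^n.$$
Extend this to operators $T_m$, for $m$ prime to $N$, by multiplicativity and the recursion $T_{p^{\nu+1}}=T_pT_{p^\nu}+\bar\chi(p)T_{p^{\nu-1}}$. Then
\begin{equation}\label{coeff}
(T_m\bar g)(u)=\bar g(um)\qquad\text{if }(u,m)=1.
\end{equation}
The recursion also shows that $T_{p^\nu}$ is a multiple of $T_p$ in $\F[T_p]$ when $\nu$ is odd.

Given an $S$-form $g$, let $\T=\T(g)$ be the quotient of $\F[T_p:p\notin S]$ by the annihilator of $\bar g$. Let $G_S$ be the Galois group of the largest extension of $\Q$ unramified at all primes outside $S$, and let $\varepsilon:G_S\to\F^\times$ be the character with $\varepsilon(\Frob_p)=\bar\chi(p)$. The next lemma is standard; compare \cite[Lemmas 1 and 3]{BGS}.

\begin{lemma}\label{galois}
Let $g$ be an $S$-form.
\begin{enumerate}
\item[(a)] For $p\notin S$, the reduction of $T(p^2)g$ is $T_p^2\bar g$.
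\item[(b)] The ring $\T$ is finite. There is a continuous class function $t:G_S\to\T$ with $t(1)=0$ and $t(\Frob_p)=T_p$ for $p\notin S$, such that for all $u,v,x,y\in G_S$
\begin{align}
t(ux^2v)&=t(x)t(uxv)+\varepsilon(x)t(uv),\label{CH}\\
t(uxyv)+t(uyxv)&=t(x)t(uyv)+t(y)t(uxv)\label{swap}\\
&\qquad+\bigl(t(xy)+t(x)t(y)\bigr)t(uv).\notag
\end{align}
Each value of $t$ equals $T_p$ for infinitely many primes $p$.
\item[(c)] The composite of $t$ with any $\F$-algebra homomorphism $\T\to\F$ is the trace of a continuous representation $G_S\to\GL_2(\overline\F)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In characteristic $2$, the $n$th coefficient of $T_p^2\bar g$ is
$$\bar g(p^2n)+\bar\chi(p)\mathbf 1_{p\nmid n}\,\bar g(n)+\bar\chi(p)^2\bar g(n/p^2).$$
This is the reduction of \eqref{hecke}, also with $\chi\psi$ in place of $\chi$, and (a) follows.

The form $g\theta^3$ has integral weight $\kappa+2$, level supported on $S$, and character congruent to $\chi$. Its reduction is $\bar g$. Consider the finitely generated $A$-module of all forms of this weight, level and character with coefficients in $A$. Let $H$ be the $\lambda$-adic completion of the $A$-algebra generated by the Hecke operators at primes $p\notin S$ acting on this module. Then $\T$ is a quotient of $H/\varpi H$, so it is finite.

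These Hecke operators are simultaneously diagonalizable, so their systems of eigenvalues embed $H$ as a compact subring of a finite product of copies of $\overline{K_\lambda}$. Each system is given by the traces of Frobenius elements in a continuous representation $G_S\to\GL_2(\overline{K_\lambda})$. For cusp forms this is Deligne's theorem \cite[Th\'eor\`eme 6.1]{DS}, and for Eisenstein series one takes a sum of two characters. The representations have a common determinant, which reduces to $\varepsilon$. The tuple of their traces lies in $H$ at every Frobenius element, hence everywhere by Chebotarev's theorem. Let $t$ be its image in $\T$. Then \eqref{CH} and \eqref{swap} follow from the Cayley--Hamilton identity for $2\times2$ matrices and its polarization. The last assertion of (b) is again Chebotarev's theorem.

Finally, a homomorphism $H\to\F$ is the reduction of one of the systems of eigenvalues, since its kernel contains a minimal prime. Reducing the corresponding representation gives (c).
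\end{proof}

\subsection{The upper bound}\label{upper}

Let $f$ be as in Theorem \ref{main}, and let $\Hc$ be the quotient of $A[T(p^2):p\nmid N]$ by the annihilator of $f$. It is a finitely generated $A$-module, so $\Hc/\varpi^k\Hc$ is a product of finitely many finite local rings. We may enlarge $K$ so that they all have residue field $\F$. This replaces $\lambda^k$ by a suitable power of a prime above $\lambda$ and leaves $\Sc$ unchanged.

Lift the idempotents of these local rings to elements $E_i\in\Hc$, and put $f_i=E_if$. Each $f_i$ is primary modulo $\lambda^k$, and $f\equiv\sum f_i\pmod{\lambda^k}$. Let $\Sc_i$ be the set of $n\ge1$ at which the coefficient of $f_i$ is non-zero modulo $\lambda^k$. Then $\Sc\subset\bigcup\Sc_i$. By \eqref{hecke}, there is also a finite set $U$ of positive rational numbers such that
\begin{equation}\label{transfer}
n\in\Sc_i\quad\Longrightarrow\quad nu^2\in\Sc\ \text{ for some }u\in U.
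\end{equation}

At least one $\Sc_i$ is not thin. For each such $i$, let $\Tc_i$ be the set of primes attached to $f_i$ in Theorem \ref{divis}, and let $\alpha_i$ be its density. We define $\alpha$ to be the least of these $\alpha_i$. By Theorem \ref{divis}(i), it is a rational number in $(0,1]$, and it equals $1$ if $N$ is a power of $2$.

Choose $B$ so that $\omega_{\Tc_i}\le B$ on $\Sc_i$ for all these $i$. Every multiplicative function $F$ with values in $[0,1]$ satisfies
$$\sum_{n\le X}F(n)\ll\frac X{\log X}\exp\Bigl(\sum_{p\le X}\frac{F(p)}p\Bigr)$$
with an absolute constant; see \cite[Theorem 01]{HT}. Take $F(n)=z^{\omega_{\Tc_i}(n)}$ with $z=1/\log\log X$. The sum of $1/p$ over the primes $p\le X$ in $\Tc_i$ is $\alpha_i\log\log X+O(1)$, so
$$\Sc_i(X)\le z^{-B}\sum_{n\le X}F(n)\ll\frac{z^{-B}X}{(\log X)^{\alpha_i(1-z)}}\ll\frac{X(\log\log X)^B}{(\log X)^{\alpha_i}}.$$
The thin $\Sc_i$ contribute $O(\sqrt X)$. This proves the upper bound in \eqref{twosided}.

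\subsection{The case $\alpha=1$}

Suppose that $\alpha=1$. If $\Sc_i$ is not thin, then $\Tc_i$ is a union of Frobenius classes of total density $1$, so it contains every prime $p\nmid N$. Hence $\omega_N$ is bounded on $\Sc$. Its maximum $h$ is positive because $\Sc$ is not thin. We shall prove \eqref{asymp}, which includes the lower bound in \eqref{twosided} for this case. The first step is to show that, at the maximum, one prime may be exchanged for another.

\begin{lemma}\label{exchange}
Let $d\ge1$ satisfy $\omega_N(d)=h-1$. Let $p$ and $p'$ be primes not dividing $Nd$, possibly equal, with $\leg xp=\leg x{p'}$ for $x=-1$ and for every prime $x\mid Nd$. If $dp^\nu\in\Sc$ for some odd $\nu$, then $dp'\in\Sc$.
\end{lemma}

\begin{proof}
Choose a prime $s\nmid Ndpp'$ with $\leg sp=\leg s{p'}=-1$, and let $S$ be the set of primes dividing $Nds$. Let $\Cc$ consist of the $m\ge1$ prime to $S$ with $\leg xm=\leg xp$ for all $x\in S\cup\{-1\}$. Then $\Cc$ contains $p^\nu$ and $p'$, and it contains no square. Let $j$ be the least $\lambda$-adic valuation of $a(dm)$ for $m\in\Cc$. By hypothesis $j<k$. By Lemma \ref{restrict}, $g=\varpi^{-j}f_{d,\Cc}$ is an $S$-form, and $\bar g\ne0$.

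If $\bar g(m)\ne0$, then $dm\in\Sc$ and $m$ is not a square. The maximality of $h$ then forces $\omega_N(m)=1$. In particular, $\bar g$ vanishes at every squarefree index that is not a prime.

Let $\phi:\T\to\F$ be the linear form $\phi(T)=(T\bar g)(1)$. It is non-zero by \eqref{coeff}. The ring $\T$ is spanned by the products $t(x_1)\cdots t(x_i)$ with $i\ge0$. By Lemma \ref{galois}(b), such a product equals $T_m$ for some squarefree $m$ with $i$ prime factors. Therefore
$$\phi\bigl(t(x_1)\cdots t(x_i)\bigr)=0\qquad\text{unless }i=1.$$
It follows that the open and closed set $\Omega=\{x\in G_S:\phi(t(x))\ne0\}$ is not empty. Applying $\phi$ to \eqref{CH}, we also get
$$\phi(t(ux^2))=\varepsilon(x)\,\phi(t(u)).$$
Thus $\Omega$ is a union of cosets of the closed subgroup generated by the squares. The fixed field of this subgroup is $\Q(\sqrt x:x\in S\cup\{-1\})$.

Take a prime $p_0\notin S$ with $\Frob_{p_0}\in\Omega$. Then $\bar g(p_0)\ne0$, so $p_0\in\Cc$. Hence $p_0$ and $p'$ have the same Frobenius in the fixed field just described, and $\Frob_{p'}\in\Omega$. So $a(dp')$ has valuation $j<k$.
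\end{proof}

Let $\Sigma$ consist of $-1$ and finitely many primes, including $2$. The \emph{$\Sigma$-pattern} of a tuple $(p_1,\dots,p_h)$ of distinct primes outside $\Sigma$ is the array of signs
$$\leg x{p_i},\qquad 1\le i\le h,\quad x\in\Sigma\cup\{p_1,\dots,p_{i-1}\}.$$
By quadratic reciprocity it determines $\leg{p_j}{p_i}$ for all $j\ne i$. There are $P_h=2^{h|\Sigma|+h(h-1)/2}$ patterns. By Dirichlet's theorem, each is realized by tuples of arbitrarily large primes.

\begin{lemma}\label{pattern}
Let $b\ge1$ satisfy $\omega_N(b)=0$, and let $\Sigma$ consist of $-1$ and the primes dividing $Nb$. Whether $bp_1\cdots p_h$ lies in $\Sc$ depends only on the $\Sigma$-pattern of $(p_1,\dots,p_h)$.
\end{lemma}

\begin{proof}
For two tuples with the same pattern that differ in one entry, this is Lemma \ref{exchange}. Now let $(p_i)$ and $(p_i')$ be any two tuples with the same pattern. By comparing each with a third tuple, we may assume that they have no prime in common. Use Dirichlet's theorem to choose new primes $\ell_1,\dots,\ell_h$ in turn, with $\leg x{\ell_i}=\leg x{p_i}$ for $x\in\Sigma$ and
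$$\leg{\ell_j}{\ell_i}=\leg{p_j}{p_i}\quad(j<i),\qquad
\leg{p_j}{\ell_i}=\leg{p_j'}{\ell_i}=\leg{p_j}{p_i}\quad(j>i).$$
By reciprocity, all the tuples $(\ell_1,\dots,\ell_i,p_{i+1},\dots,p_h)$ and $(\ell_1,\dots,\ell_i,p'_{i+1},\dots,p'_h)$ have the given pattern. They join $(p_i)$ to $(p_i')$ by changes of one entry at a time.
\end{proof}

The equidistribution of patterns is well known; see \cite{Ge,CO} for results of this type. We include a proof of the version we need.

\begin{lemma}\label{count}
Fix $h\ge1$, $\Sigma$ and a $\Sigma$-pattern. The number of tuples $p_1<\dots<p_h$ with this pattern and with $p_1\cdots p_h\le X$ is asymptotic to
$$\frac1{P_h\,(h-1)!}\,\frac{X(\log\log X)^{h-1}}{\log X}.$$
\end{lemma}

\begin{proof}
For $h=1$ this is the prime number theorem in progressions. Let $h\ge2$, and let $m=p_1\cdots p_{h-1}$ run over the products whose pattern is the first part of the given one. By induction and partial summation,
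\begin{equation}\label{recip}
\sum_{m\le y}\frac1m\sim\frac{(\log\log y)^{h-1}}{P_{h-1}(h-1)!}.
\end{equation}
Since $p_h$ is the largest prime, $m\le X^{1-1/h}$, and each $m$ contributes $O(X/(m\log X))$ tuples. Put $Y=X^{1/\log\log X}$. As $\log\log Y\sim\log\log X$, \eqref{recip} shows that the terms with $m>Y$ are negligible. For $m\le Y$ we may drop the condition $p_h>p_{h-1}$, at a total cost of $O(Y^2)$.

Let $Q$ be four times the product of the primes in $\Sigma$. The conditions on $p_h$ select a proportion $P_{h-1}/P_h$ of the reduced classes modulo $Qm$. For $M\le m<2M$ there are $O(M)$ such classes for each $m$. The Bombieri--Vinogradov theorem, applied to primes up to $X/M$, bounds the total error over this range of $m$ by
$$\ll M\cdot\frac{X/M}{(\log X)^3}=\frac X{(\log X)^3}.$$
Summing over dyadic $M\le Y$, we find that the terms with $m\le Y$ contribute
$$\frac{P_{h-1}}{P_h}\sum_{m\le Y}\mathrm{li}(X/m)+O\Bigl(\frac X{(\log X)^2}\Bigr).$$
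Here $\mathrm{li}(X/m)\sim X/(m\log X)$ uniformly, so \eqref{recip} completes the induction.
\end{proof}

We can now prove \eqref{asymp}. Write $\Phi(X)=X(\log\log X)^{h-1}/\log X$. Let $\Bc$ be the set of $b\ge1$ such that $p^2\mid b$ for every prime $p\mid b$ with $p\nmid N$. Then $\sum_{b\in\Bc}b^{-2/3}$ converges. Every $n\ge1$ is uniquely of the form $bm$, with $b\in\Bc$ and $m$ squarefree and prime to $Nb$. If $n\in\Sc$, then $m$ has at most $h-\omega_N(b)$ prime factors.

The $b>\sqrt X$ contribute $O(X^{5/6})$ to $\Sc(X)$. Each $b\le\sqrt X$ contributes $O(\Phi(X)/b)$, uniformly in $b$, by Landau's estimate for integers with at most $h$ prime factors. For fixed $b$, the $m$ with fewer than $h$ prime factors contribute $o(\Phi(X))$.

Put $\rho_b=0$ if $\omega_N(b)>0$. Otherwise let $\rho_b$ be the proportion of patterns in Lemma \ref{pattern} for which $bp_1\cdots p_h\in\Sc$. Lemma \ref{count} and dominated convergence give
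$$\lim_{X\to\infty}\frac{\Sc(X)}{\Phi(X)}=\frac1{(h-1)!}\sum_{b\in\Bc}\frac{\rho_b}b=:c.$$
To see that $c>0$, take $n\in\Sc$ with $\omega_N(n)=h$. Lemma \ref{exchange} with $p'=p$ allows us to lower each of the $h$ odd exponents at primes $p\nmid N$ to $1$ while staying in $\Sc$. We arrive at an element $bp_1\cdots p_h$ of $\Sc$ with $\omega_N(b)=0$, and for this $b$ we have $\rho_b>0$.

\section{Proof of Theorem \ref{divis}}\label{proofdivis}

\noindent For $p\nmid N$, let $\gamma_p$ be the square root of $\bar\beta_p$ in $\F$. Suppose that $g$ is an $S$-form equal to $\varpi^{-j}f$ or to $\varpi^{-j}f_{d,\Cc}$, where $j<k$. By \eqref{primary}, Lemma \ref{restrict} and Lemma \ref{galois}(a), we have in $\T(g)$
\begin{equation}\label{nil}
(T_p-\gamma_p)^{2e}=(T_p^2-\bar\beta_p)^e=0\qquad\text{for all }p\notin S.
\end{equation}
So if $\bar g\ne0$, then $\T(g)$ is a local ring with residue field $\F$, and $T_p\equiv\gamma_p$ modulo its maximal ideal $\m$.

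Apply this first with $S=S_0$ and $g=\varpi^{-j}f$, where $j$ is the least valuation of a coefficient of $f$. Reducing $t$ modulo $\m$ gives a continuous class function $t_0:G_{S_0}\to\F$ with
$$t_0(\Frob_p)=\gamma_p\quad(p\nmid N),\qquad t_0(1)=0.$$
Choose a finite Galois extension $L/\Q$, unramified outside $N$, such that $t_0$ and $\varepsilon$ factor through $\Gal(L/\Q)$. The set $\Tc$ is defined by $t_0(\Frob_p)=0$, so it contains all primes $p\nmid N$ that split completely in $L$.

Tate \cite{Ta} proved that a continuous representation $G_{\{2\}}\to\mathrm{SL}_2(\overline\F_2)$ has trace identically zero. The same holds for $\GL_2$, because $G_{\{2\}}$ has no non-trivial character of odd order. By Lemma \ref{galois}(c), we get $t_0=0$ when $N$ is a power of $2$. This proves (i).

For (ii) we need the following uniform bound. The ingredients are familiar from finiteness theorems for rings of traces; compare \cite{Be,Ch}.

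\begin{lemma}\label{uniform}
Let $g$ be an $S$-form satisfying \eqref{nil}. There is an integer $C$, depending only on $L$, $e$ and the cardinality of $S$, such that $T_{p_1}\cdots T_{p_C}\,\bar g=0$ for all $p_1,\dots,p_C\in\Tc\setminus S$.
\end{lemma}

\begin{proof}
We may assume that $\bar g\ne0$. Since $T_p\in\m$ for $p\in\Tc\setminus S$, it suffices to find $C$ with $\m^C=0$. By \eqref{nil} and Chebotarev's theorem,
\begin{equation}\label{nil2}
(t(x)-t_0(x))^{2e}=0\qquad\text{for all }x\in G_S.
\end{equation}
The $y\in G_S$ such that $t(uy)=t(u)$ for all $u$ form an open normal subgroup. Let $G$ be the quotient of $G_S$ by this subgroup.

We first bound the number of generators of $G$. Let $G_L\subset G_S$ be the subgroup fixing $L$, and let $y\in G_L$. Then $t_0(y)=0$ and $\varepsilon(y)=1$. By \eqref{CH} we have $t(x^2)=t(x)^2$ for all $x$. So \eqref{nil2} shows that $z=y^{2^\nu}$ satisfies $t(z)=0$ once $2^\nu\ge2e$. Another use of \eqref{CH} gives $t(uz^2)=t(u)$ for all $u$. Hence the image of $G_L$ in $G$ is a finite $2$-group.

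By Burnside's basis theorem, this $2$-group is generated by at most $\dim_{\F_2}\mathrm{Hom}(G_L,\F_2)$ elements, where the homomorphisms are continuous. Kummer theory embeds $\mathrm{Hom}(G_L,\F_2)$ in the group of classes in $L^\times/L^{\times2}$ with even valuation at all primes not above $S$. By the $S$-unit theorem, that group has dimension at most $[L:\Q](|S|+1)+|\mathrm{Cl}(L)|$. Adding coset representatives for $G_L$, we obtain elements $x_1,\dots,x_D\in G_S$ whose images generate $G$, with
$$D=[L:\Q](|S|+2)+|\mathrm{Cl}(L)|.$$

Next we bound the number of generators of $\T$. For $I=\{i_1<\dots<i_\nu\}\subset\{1,\dots,D\}$, put $x_I=x_{i_1}\cdots x_{i_\nu}$. Let $\T'$ be the $\F$-subalgebra generated by the $t(x_I)$. We claim that $t(w)\in\T'$ for every word $w$ in $x_1,\dots,x_D$, and argue by induction on the length of $w$. By \eqref{swap} and the induction hypothesis, interchanging two adjacent distinct letters changes $t(w)$ by an element of $\T'$. We may therefore suppose that the indices in $w$ are non-decreasing. If a letter is repeated, then \eqref{CH} reduces us to shorter words. Otherwise $w$ is one of the $x_I$. This proves the claim.

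As $G$ is finite, each of its elements is represented by such a word, so $\T'=\T$. Thus $\m$ is generated by the $2^D$ elements $t(x_I)-t_0(x_I)$. By \eqref{nil2}, we have $\m^C=0$ with $C=2^{D+1}e$.
\end{proof}

We now show, by induction on $j=0,\dots,k$, that there is an integer $B_j$ such that
$$a(n)\equiv0\pmod{\lambda^j}\qquad\text{whenever }\omega_\Tc(n)\ge B_j.$$
We may take $B_0=0$. Suppose that $B_j$ has been found for some $j<k$. Let $C$ be the integer of Lemma \ref{uniform} for sets $S$ of cardinality $|S_0|+B_j$, and put $B_{j+1}=B_j+C$.

Let $n$ satisfy $\omega_\Tc(n)\ge B_{j+1}$. Choose $B_j$ of the primes of $\Tc$ that divide $n$ to an odd power, and adjoin them to $S_0$ to form $S$. Write $n=dm$, where all prime factors of $d$ lie in $S$ and $m$ is prime to $S$. Let $\Cc$ be the set of all positive integers prime to $S$. Every $m'\in\Cc$ has $\omega_\Tc(dm')\ge B_j$. By the induction hypothesis, $g=\varpi^{-j}f_{d,\Cc}$ has coefficients in $A$. It is therefore an $S$-form, and it satisfies \eqref{nil}.

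At least $C$ primes of $\Tc$ divide $m$ to an odd power, so $T_m$ is a multiple of a product of $C$ operators $T_p$ with $p\in\Tc\setminus S$. Lemma \ref{uniform} and \eqref{coeff} give
$$\bar g(m)=(T_m\bar g)(1)=0.$$
This says that $a(n)\equiv0\pmod{\lambda^{j+1}}$. The induction is complete, and (ii) holds with $B=B_k$.

\section{Optimality of the exponent}\label{optimality}

\noindent It remains to prove the lower bound in \eqref{twosided} when $\alpha<1$. We use an argument of the type found in \cite{Se,O1}. In the notation of section \ref{upper}, choose $i$ with $\alpha_i=\alpha$. By \eqref{transfer}, it is enough to prove the bound for $\Sc_i$. We may thus assume that $f$ is primary modulo $\lambda^k$, that $\Sc$ is not empty, and that $\Tc$ has density $\alpha$.

Let $j<k$ be the least valuation of $a(n)$ for $n\ge1$. Suppose that it is attained at $n=du$, where the prime factors of $d$ divide $N$ and $u$ is prime to $N$. Take $S=S_0$, let $\Cc$ be the set of positive integers prime to $N$, and put $g=\varpi^{-j}f_{d,\Cc}$. Then $\bar g(u)\ne0$. By \eqref{nil}, the operator $T_p$, for $p\nmid N$, is a unit of $\T(g)$ exactly when $p\notin\Tc$.

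Let $\Pc$ be the set of primes $p\nmid Nu$ outside $\Tc$, and let $\Gamma$ be the finite subgroup of $\T(g)^\times$ generated by the $T_p$ with $p\in\Pc$. Each generator arises from infinitely many primes of $\Pc$, by Lemma \ref{galois}(b). So every $\sigma\in\Gamma$ equals $T_{m_\sigma}$ for some squarefree product $m_\sigma$ of primes of $\Pc$. Fix these integers, and let $W$ be their product.

The primes of $\Pc$ that do not divide $W$ form, up to a finite set, a union of Frobenius classes of density $1-\alpha>0$. By Wirsing's mean value theorem \cite{Wi}, the number of squarefree $m\le X$ composed of such primes is
$$\asymp\frac X{\log X}\prod_{p\le X,\ p\in\Pc}\Bigl(1+\frac1p\Bigr)\asymp\frac X{(\log X)^\alpha}.$$
For each such $m$, put $m'=mm_\sigma$ with $\sigma=T_m^{-1}$. Then $T_{m'}=1$ in $\T(g)$, and \eqref{coeff} gives $\bar g(um')=\bar g(u)\ne0$. The integers $dum'$ are therefore distinct elements of $\Sc$, all at most $duWX$. Hence $\Sc(X)\gg X/(\log X)^\alpha$, and the proof of Theorem \ref{main} is complete.

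\medskip

The hypothesis that $\lambda$ lies above $2$ cannot be dropped. Since $\theta(q)^3\equiv\theta(q^3)\pmod3$, the weight $\frac32$ form $\frac13\sum_{3\nmid n}r_3(n)q^n$ has integer coefficients. By Gauss's formula, its coefficient at a squarefree $n\equiv19\pmod{24}$ is $8$ times the class number of $\Q(\sqrt{-n})$. A positive proportion of these class numbers are prime to $3$, by the Davenport--Heilbronn theorem in arithmetic progressions \cite{NH}. So the analogue of \eqref{serre} fails modulo $3$.

\begin{thebibliography}{99}

\bibitem{Be} J. Bella\"iche, \emph{Une repr\'esentation galoisienne universelle attach\'ee aux formes modulaires modulo $2$}, C. R. Math. Acad. Sci. Paris \textbf{350} (2012), 443--448.

\bibitem{BGS} J. Bella\"iche, B. Green and K. Soundararajan, \emph{Non-zero coefficients of half-integral weight modular forms mod $\ell$}, Res. Math. Sci. \textbf{5} (2018), Paper No. 6.

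\bibitem{BN} J. Bella\"iche and J.-L. Nicolas, \emph{Parit\'e des coefficients de formes modulaires}, Ramanujan J. \textbf{40} (2016), 1--44.

\bibitem{BS} J. Bella\"iche and K. Soundararajan, \emph{The number of nonzero coefficients of modular forms (mod $p$)}, Algebra Number Theory \textbf{9} (2015), 1825--1856.

\bibitem{Ch} G. Chenevier, \emph{The $p$-adic analytic space of pseudocharacters of a profinite group and pseudorepresentations over arbitrary rings}, in Automorphic forms and Galois representations, Vol. 1, London Math. Soc. Lecture Note Ser. 414, 2014, 221--285.

\bibitem{CO} J. E. Cremona and R. W. K. Odoni, \emph{Some density results for negative Pell equations; an application of graph theory}, J. London Math. Soc. (2) \textbf{39} (1989), 16--28.

\bibitem{DS} P. Deligne and J.-P. Serre, \emph{Formes modulaires de poids $1$}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{7} (1974), 507--530.

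\bibitem{Ge} F. Gerth III, \emph{The $4$-class ranks of quadratic fields}, Invent. Math. \textbf{77} (1984), 489--515.

\bibitem{HT} R. R. Hall and G. Tenenbaum, \emph{Divisors}, Cambridge Tracts in Mathematics 90, Cambridge University Press, 1988.

\bibitem{Kim} B. Kim, \emph{$2$-adic divisibility of half-integral weight modular forms and Mahlburg's conjecture}, arXiv:2612.38939.

\bibitem{Ma} K. Mahlburg, \emph{The overpartition function modulo small powers of $2$}, Discrete Math. \textbf{286} (2004), 263--267.

\bibitem{NH} J. Nakagawa and K. Horie, \emph{Elliptic curves with no rational points}, Proc. Amer. Math. Soc. \textbf{104} (1988), 20--24.

\bibitem{O1} K. Ono, \emph{Nonvanishing of quadratic twists of modular $L$-functions and applications for elliptic curves}, J. Reine Angew. Math. \textbf{533} (2001), 81--97.

\bibitem{O2} K. Ono, \emph{The web of modularity}, CBMS Regional Conference Series in Mathematics 102, Amer. Math. Soc., 2004.

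\bibitem{OS} K. Ono and C. Skinner, \emph{Non-vanishing of quadratic twists of modular $L$-functions}, Invent. Math. \textbf{134} (1998), 651--660.

\bibitem{Se} J.-P. Serre, \emph{Divisibilit\'e de certaines fonctions arithm\'etiques}, Enseign. Math. (2) \textbf{22} (1976), 227--260.

\bibitem{Sh} G. Shimura, \emph{On modular forms of half integral weight}, Ann. of Math. (2) \textbf{97} (1973), 440--481.

\bibitem{Ta} J. Tate, \emph{The non-existence of certain Galois extensions of $\Q$ unramified outside $2$}, in Arithmetic geometry (Tempe, AZ, 1993), Contemp. Math. 174, Amer. Math. Soc., 1994, 153--156.

\bibitem{Wa} L. Wang, \emph{Lacunarity of eta powers and simultaneous nonvanishing of quadratic twists}, arXiv:2612.24994.

\bibitem{Wi} E. Wirsing, \emph{Das asymptotische Verhalten von Summen \"uber multiplikative Funktionen}, Math. Ann. \textbf{143} (1961), 75--102.

\end{thebibliography}

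\end{document}
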